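\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\m}{\mathfrak m}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\zk}{z_\mathrm{Kato}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\HHIw}{H^2_{\mathrm{Iw}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fine}{\Sel_0(E/\QQ_\cyc)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Fine Selmer groups by counting]{On fine Selmer groups and common factors of supersingular $p$-adic $L$-functions: a proof by counting}
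\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be an elliptic curve with good supersingular reduction at an odd prime $p$. Assuming Kato's main conjecture, Lei and Sujatha compared the common irreducible factors of the two signed or chromatic $p$-adic $L$-functions of $E$ with the factors of the characteristic ideal of the dual fine Selmer group. Lei and Lim later corrected the statement by inserting a missing involution. We give a short proof of the corrected theorem, without the auxiliary hypotheses of either paper. Poitou--Tate duality and Wingberg's structure theorem are replaced by a count of explicit classes in the fine Selmer group.
\end{abstract}

\subjclass[2020]{11R23, 11G05}
\maketitle

\section{Introduction}\label{intro}

Fix an odd prime $p$ and an elliptic curve $E/\QQ$ with good supersingular reduction at $p$, and let $T$ be its $p$-adic Tate module. Let $\QQ_\cyc/\QQ$ be the cyclotomic $\Zp$-extension, with Galois group $\Gamma$. We identify $\Lambda=\Zp[[\Gamma]]$ with $\Zp[[X]]$ by sending a topological generator $\gamma$ to $1+X$. The involution of $\Lambda$ taking $\gamma$ to $\gamma^{-1}$ is denoted by $\iota$.

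The Pontryagin dual $\fine^\vee$ of the fine Selmer group is finitely generated and torsion over $\Lambda$, by Kato \cite{kato}. His main conjecture is the equality of characteristic ideals
\begin{equation}\label{Ka}\tag{Ka}
\Char_\Lambda\fine^\vee\stackrel{?}{=}\Char_\Lambda\HIw(\QQ,T)/\cZ,
\end{equation}
where $\cZ$ is spanned by the zeta element. On the analytic side there are two elements $L_p^\circ(E)$ and $L_p^\bullet(E)$ of $\Lambda$. They are Pollack's plus and minus $p$-adic $L$-functions \cite{pollack} if $a_p(E)=0$, and Sprung's sharp and flat ones \cite{sprung} otherwise. Put
\[
G=\gcd\left(L_p^\circ(E),L_p^\bullet(E)\right).
\]

Problems of Greenberg and of Kurihara--Pollack \cite[Problems~0.7 and~3.2]{KP} suggest that $G$ generates $\Char_\Lambda\fine^\vee$, up to a factor of $X$. In this direction, Lei and Sujatha \cite[Theorem~1.2]{LS} stated that if \eqref{Ka} holds and neither $p$-adic $L$-function is zero, then
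\begin{equation}\label{LS}\tag{LS}
f\mid G\quad\Longleftrightarrow\quad f\mid\Char_\Lambda\fine^\vee
\end{equation}
for every irreducible $f\in\Lambda$ coprime to $X$. Their proof combines the Poitou--Tate sequence with a theorem of Wingberg \cite[Corollary~2.5]{win}, reproved by Matar \cite{matar}, which determines the torsion in the dual of the classical Selmer group.

This statement needs some care. The dual of a $\Lambda$-module carries two actions, which differ by $\iota$:
\[
(\lambda\varphi)(s)=\varphi(\lambda^\iota s)\quad\text{(\emph{contragredient})},\qquad
(\lambda\varphi)(s)=\varphi(\lambda s)\quad\text{(\emph{transpose})}.
\]
The action is not specified in \cite{LS}; Kato's conjecture refers to the first. Lei and Lim \cite[Remark~4.5]{LL} pointed out that a twist by $\iota$ in Wingberg's theorem was omitted in \cite{LS}, so that the argument there requires $(f)=(f^\iota)$ and the statement has to be modified. The modified statement, for arbitrary $f$, is \cite[Theorem~4.4]{LL}. It is proved for modular forms, under an extra hypothesis which for $E$ reads
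\begin{equation}\label{H0}\tag{H0}
E(\QQ_{\cyc,w})[p^\infty]\text{ is finite for every prime $w$ of bad reduction.}
\end{equation}
Theirs is the simplest earlier proof that we know. It follows the plan of \cite{LS}, and obtains Wingberg's theorem from a spectral sequence of Nekov\'a\v{r} and a further application of Poitou--Tate duality. This leads us to ask:

\begin{question}\label{Q}
Can a common factor of the two $p$-adic $L$-functions be detected in the fine Selmer group directly, without global duality?
\end{question}

We show that it can, and obtain a short proof of the following.

\begin{theorem}\label{thm:main}
Let $f\in\Lambda$ be irreducible and coprime to $X$.
\begin{enumerate}[(a)]
\item Give $\fine^\vee$ the contragredient action and assume \eqref{Ka}. Then $f$ divides $G$ if and only if $f$ or $f^\iota$ divides $\Char_\Lambda\fine^\vee$. In particular, \eqref{LS} holds whenever $(f)=(f^\iota)$.
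\item Give $\fine^\vee$ the transpose action and assume \eqref{Ka} for this action. Then \eqref{LS} holds.
\end{enumerate}
\end{theorem}

Part (a) is the theorem of Lei and Sujatha in its corrected form, with neither \eqref{H0} nor the non-vanishing hypothesis. The condition $(f)=(f^\iota)$ holds for the $p$-power cyclotomic polynomials in $1+X$ and for $f=p$. The last case says that, under \eqref{Ka}, Conjecture~A of \cite{CS} holds for $E$ exactly when one of the two $p$-adic $L$-functions has $\mu$-invariant zero.

Part (b) is the statement as printed in \cite{LS}, for every $f$, when duals are read with the transpose action. Its hypothesis differs from Kato's conjecture by $\iota$. We do \emph{not} prove the remaining reading, namely \eqref{LS} for the contragredient action when $(f)\ne(f^\iota)$. This is the case affected by \cite[Remark~4.5]{LL}, and neither \cite{LS} nor \cite{LL} establishes it. Under \eqref{Ka}, part (a) shows that it holds for all $f$ if and only if $\iota$ permutes the prime divisors of $\Char_\Lambda\fine^\vee$. Such a symmetry would follow from a positive answer to Greenberg's problem, but to our knowledge it is open; see \cite{HKLR}.

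The idea of the proof is as follows. The module $\HIw(\QQ,T)$ is free on one generator $h$, and the zeta element is $ch$ for some $c\in\Lambda$. A common factor $f$ that does not divide $c$ must divide the localization of $h$ at $p$. In a finite quotient of $\HIw(\QQ,T)$, every class killed by $f$ is then trivial at $p$, and counting these classes shows that $\fine$ has infinite $f$-torsion.

The passage from $G$ to local cohomology through the Coleman maps is taken from \cite{KP} and \cite{LS}. A generator of $\HIw(\QQ,T)$ is also used in \cite[\S5]{KK}, and the lemmas of Section~\ref{sec:notation} are standard. Our contribution is the counting proof of Proposition~\ref{pro:key}. It replaces both the Poitou--Tate sequence and Wingberg's theorem. The classical and signed Selmer groups, the signed main conjectures and the injectivity of localization at $p$ are not needed either.

\subsection*{Outline of the article}
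Section~\ref{sec:notation} fixes notation and contains two lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{S:proof}. Section~\ref{S:ex} gives two examples in which \eqref{H0} fails.

\section{Notation and preliminary results}\label{sec:notation}

\subsection{Generalities on $\Lambda$-modules}
Let $\m=(p,X)$. For $n\ge1$, put
\[
\omega_n=(1+X)^{p^n}-1,\qquad I_n=(p^n,\omega_n).
\]
The ideals $I_n$ decrease and have finite index. We have $I_n\subset\m^n$, and $\omega_k/\omega_n\in\m^{k-n}$ for $k\ge n$. If $J$ is an element or an ideal of $\Lambda$, then $M[J]$ denotes the submodule of $M$ killed by $J$.

\begin{lemma}\label{lem:count}
Let $f\in\Lambda$ be irreducible.
\begin{enumerate}[(a)]
\item The order of $(\Lambda/I_n)[f]$ tends to infinity with $n$.
\item Let $A$ be a discrete $\Lambda$-module whose dual is finitely generated and torsion. If $A[f]$ is infinite, then $\Char_\Lambda A^\vee$ is divisible by $f$ for the transpose action, and by $f^\iota$ for the contragredient action.
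\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel and cokernel of $f$ on the finite group $\Lambda/I_n$ have the same order. The cokernel maps onto $\Lambda/(f,\m^n)$, and the inverse limit of these quotients is the infinite ring $\Lambda/(f)$.

(b) For the transpose action, the dual of $A[f]$ is $A^\vee/fA^\vee$. If $f\nmid\Char_\Lambda A^\vee$, then some $g$ coprime to $f$ kills $A^\vee$. In that case $A^\vee/fA^\vee$ is finitely generated over the finite ring $\Lambda/(f,g)$, so $A[f]$ is finite. Changing the action applies $\iota$ to the characteristic ideal.
\end{proof}

\subsection{Galois cohomology and the fine Selmer group}
Let $K_n\subset\QQ_\cyc$ be the layer of degree $p^n$, and $K_{n,p}$ its completion at the unique prime above $p$. Let $S$ be a finite set of places containing $p$, $\infty$ and the bad primes. For $F\subset\QQ_\cyc$, write $G_{F,S}=\Gal(\QQ_S/F)$, where $\QQ_S$ is the largest extension of $\QQ$ unramified outside $S$. The fine Selmer group is
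\[
\fine=\ker\Big(H^1(G_{\QQ_\cyc,S},E[p^\infty])\longrightarrow\bigoplus_{w}H^1(\QQ_{\cyc,w},E[p^\infty])\Big),
\]
where $w$ runs over the finitely many non-archimedean primes above $S$. This agrees with the definition in \cite{LS}, since $p$ is odd and the local Kummer images vanish away from $p$.

Taking limits under corestriction, set
\[
H^i_{\mathrm{Iw}}(\QQ,T)=\varprojlim H^i(G_{K_n,S},T),\qquad
\HIw(\Qp,T)=\varprojlim H^1(K_{n,p},T),
\]
and let $\loc_p:\HIw(\QQ,T)\to\HIw(\Qp,T)$ be the localization map. The group $\Gamma$ acts on all cohomology groups by conjugation. By Shapiro's lemma, $H^i_{\mathrm{Iw}}(\QQ,T)$ is the cohomology of $G_{\QQ,S}$ with coefficients in $T\otimes\Lambda$, and it is finitely generated over $\Lambda$ (see \cite[\S8.4]{nekovar}). Multiplication by $\omega_n$ on $T\otimes\Lambda$ gives the usual exact sequence
\begin{equation}\label{eq:descent}
0\to\HIw(\QQ,T)/\omega_n\to H^1(G_{K_n,S},T)\to\HHIw(\QQ,T)[\omega_n]\to0.
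\end{equation}

As $p$ is supersingular, $E[p]$ is an irreducible Galois module \cite[\S1.11]{serre}. This has two consequences. First, $E(\QQ)[p]=0$, and hence $E(\QQ_\cyc)[p^\infty]=0$ because $\Gamma$ is pro-$p$. Second, $\HIw(\QQ,T)$ is free of rank one over $\Lambda$, by \cite[Theorem~12.4]{kato}. We fix a generator $h$ and write Kato's zeta element as $\zk=ch$ with $c\in\Lambda$. Since $\cZ=\Lambda\zk$, we have
\begin{equation}\label{eq:c}
\Char_\Lambda\HIw(\QQ,T)/\cZ=(c).
\end{equation}

Our classes will be values of the natural $\Lambda$-linear map
\[
\kappa_n:\HIw(\QQ,T)/I_n\longrightarrow H^1(G_{K_n,S},E[p^n])\longrightarrow H^1(G_{\QQ_\cyc,S},E[p^\infty]).
\]
The second part of the next lemma is the familiar fact that universal norms are unramified away from $p$; compare \cite[Appendix~B]{rubin}.

\begin{lemma}\label{lem:kappa}
The maps $\kappa_n$ have the following properties.
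\begin{enumerate}[(a)]
\item The order of $\ker\kappa_n$ is bounded independently of $n$.
\item Every class in the image of $\kappa_n$ is trivial at each prime $w\nmid p$ above $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $H^1(G_{K_n,S},T)/p^n$ injects into $H^1(G_{K_n,S},E[p^n])$. The latter injects into $H^1(G_{\QQ_\cyc,S},E[p^\infty])$ because $E(\QQ_\cyc)[p^\infty]=0$. The snake lemma for multiplication by $p^n$ on \eqref{eq:descent} therefore shows that $\ker\kappa_n$ is a quotient of $\HHIw(\QQ,T)[I_n]$. These finite groups form an increasing chain of submodules of a Noetherian module, so their orders are bounded.

(b) Fix $n$ and a prime $\ell\ne p$ in $S$. The $\Lambda$-module
\[
B=\bigoplus_{w\mid\ell}H^1(\QQ_{\cyc,w},E[p^n])
\]
is finite. Indeed, $\QQ_{\cyc,w}$ is the unramified $\Zp$-extension of $\QQ_\ell$, so each summand injects into the $H^1$ of the inertia group, which is finite. Let $(x_k)_k\in\HIw(\QQ,T)$, and let $b_k$ be the image of $x_k$ in $B$. Since $x_n$ is the corestriction of $x_k$ for $k\ge n$, we have
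\[
b_n=(\omega_k/\omega_n)\,b_k\in\m^{k-n}B.
\]
The right-hand side is zero for large $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

Let $f\in\Lambda$ be irreducible and coprime to $X$. The following proposition answers Question~\ref{Q}. It does not depend on \eqref{Ka} or on the choice of an action on duals.

\begin{proposition}\label{pro:key}
If $\loc_p(h)\in f\HIw(\Qp,T)$, then $\fine[f]$ is infinite.
\end{proposition}

\begin{proof}
Write $\loc_p(h)=fy$. An element of $(\HIw(\QQ,T)/I_n)[f]$ is represented by $ah$ with $af\in I_n$. Then
\[
\loc_p(ah)=afy\in I_n\HIw(\Qp,T).
\]
As $I_n$ kills $H^1(K_{n,p},E[p^n])$, the class $\kappa_n(ah)$ is trivial at the prime above $p$. It is trivial at the other primes above $S$ by Lemma~\ref{lem:kappa}(b). Thus $\kappa_n$ restricts to a map
\[
(\Lambda/I_n)[f]\cong\left(\HIw(\QQ,T)/I_n\right)[f]\longrightarrow\fine[f].
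\]
The order of the source tends to infinity by Lemma~\ref{lem:count}(a), while that of the kernel is bounded by Lemma~\ref{lem:kappa}(a).
\end{proof}

We now bring in the $\Lambda$-linear Coleman maps $\col^\circ,\col^\bullet:\HIw(\Qp,T)\to\Lambda$ of Kobayashi and Sprung, and put $\col=(\col^\circ,\col^\bullet)$. We need the same two properties as \cite{LS}. By \cite[Theorem~6.3]{kobayashi} and \cite[Definition~6.1]{sprung},
\begin{equation}\label{eq:ColL}
\left(L_p^\circ(E),L_p^\bullet(E)\right)=\col(\loc_p(\zk))=c\cdot\col(\loc_p(h)).
\end{equation}
By \cite[Proposition~1.2]{KP} and \cite[Proposition~4.7]{sprung}, there is an exact sequence
\begin{equation}\label{eq:Col}
0\longrightarrow\HIw(\Qp,T)\stackrel{\col}{\longrightarrow}\Lambda^{\oplus2}\longrightarrow\Lambda/(X)\longrightarrow0.
\end{equation}

By \eqref{eq:ColL}, $c$ divides $G$. Suppose that $f$ divides $G$ but not $c$. Then $\col(\loc_p(h))=fv$ for some $v\in\Lambda^{\oplus2}$. Multiplication by $f$ is injective on $\Lambda/(X)$, so \eqref{eq:Col} shows that $v=\col(y)$ for some $y$, and that $\loc_p(h)=fy$. Proposition~\ref{pro:key} applies. We have proved, unconditionally, that
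\begin{equation}\label{eq:chain}
f\mid c\ \Longrightarrow\ f\mid G\ \Longrightarrow\ \big(f\mid c\ \text{ or }\ \fine[f]\text{ is infinite}\big).
\end{equation}

Now assume \eqref{Ka}, so that $\Char_\Lambda\fine^\vee=(c)$ by \eqref{eq:c}. By Lemma~\ref{lem:count}(b), the last alternative in \eqref{eq:chain} gives $f\mid c$ for the transpose action, and $f^\iota\mid c$ for the contragredient action. This proves Theorem~\ref{thm:main}(b) and the ``only if'' half of (a). It also proves all of (a) when $(f)=(f^\iota)$, which is the range covered by the argument of \cite{LS}.

It remains to show that $f^\iota\mid c$ implies $f\mid G$ when $(f)\ne(f^\iota)$. Since $c\mid G$, this follows from the next lemma, a consequence of the classical functional equation.

\begin{lemma}\label{lem:FE}
If $(f)\ne(f^\iota)$ and $f^\iota\mid G$, then $f\mid G$.
\end{lemma}

\begin{proof}
Let $L_\alpha$ and $L_\beta$ be the classical $p$-adic $L$-functions of $E$ attached to the roots $\alpha,\beta$ of $Y^2-a_p(E)Y+p$. They converge on the open unit disc. By \cite[Chapter~I, \S17]{MTT}, $\iota$ multiplies each of them by $\pm(1+X)^e$ for some $e\in\Zp$. Their zero sets are therefore stable under $x\mapsto x'=(1+x)^{-1}-1$.

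The factorization of Pollack and Sprung (\cite{pollack}, \cite[Theorem~1.1 and \S\S4, 6]{sprung}; see also \cite{sprung-ANT}) reads
\[
(L_\alpha,L_\beta)=\left(L_p^\circ(E),L_p^\bullet(E)\right)M.
\]
Here $M$ converges on the open unit disc and equals, up to constant invertible matrices on either side,
\[
\lim_{n\to\infty}C_1\cdots C_n\begin{pmatrix}a_p(E)&p\\-1&0\end{pmatrix}^{-n},
\qquad C_i=\begin{pmatrix}a_p(E)&\Phi_i\\-1&0\end{pmatrix},
\]
where $\Phi_i$ is the $p^i$-th cyclotomic polynomial in $1+X$. So $\det M$ is a non-zero constant times $\prod_{i\ge1}(\Phi_i/p)=\log(1+X)/X$.

The ideals $(p)$, $(X)$ and $(\Phi_i)$ are stable under $\iota$. Hence $f$ has a root $x$ in the open unit disc such that $1+x$ is not a root of unity, and $M(x)$ is invertible. As $f^\iota(x')=f(x)=0$, both $L_p^\circ(E)$ and $L_p^\bullet(E)$ vanish at $x'$. Then $L_\alpha$ and $L_\beta$ vanish at $x'$, and hence at $x$. Multiplying by $M(x)^{-1}$ shows that $L_p^\circ(E)$ and $L_p^\bullet(E)$ vanish at $x$. Since $f$ is irreducible, it divides both.
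\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Numerical examples}\label{S:ex}

We end by checking that \eqref{H0} is a real restriction. Suppose that $E$ has non-split multiplicative reduction at a prime $\ell\equiv-1\pmod p$. By Tate's uniformization, $E[p^\infty]$ contains an unramified $\Gal(\overline{\QQ}_\ell/\QQ_\ell)$-submodule, isomorphic to $\Qp/\Zp$ as a group, on which Frobenius acts by $-\ell\in1+p\Zp$. This submodule is defined over the unramified $\Zp$-extension of $\QQ_\ell$, so \eqref{H0} fails.

The two curves discussed in \cite[\S4]{LS} have prime conductor and root number $-1$, so their bad reduction is non-split multiplicative.

\subsection*{$E=37A1$} The prime $p=19$ is supersingular, and $37\equiv-1\pmod{19}$.

\subsection*{$E=53A1$} The prime $p=3$ is supersingular, and $53\equiv-1\pmod 3$.

\medskip
Both pairs $(E,p)$ thus lie outside the scope of \cite[Theorem~4.4]{LL}, whereas Theorem~\ref{thm:main} requires only \eqref{Ka}. In both cases $\fine$ is finite, by computations of Wuthrich quoted in \cite[\S4]{LS}. So \eqref{eq:chain} shows, even without \eqref{Ka}, that $G$ and $c$ have the same irreducible factors away from $X$.

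\end{document}
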